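# Quantum modularity of the (−2,3,7) pretzel knot from four residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Garoufalidis and Li attached a 6×6 matrix of $q$-series to the $(-2,3,7)$ pretzel knot. They showed that it is a fundamental solution of a self-dual $q$-difference equation, that it factorizes the descendant state integrals, and that its cocycle extends holomorphically to the cut plane. We give a short proof of all these statements, with their exact constants. All twelve series involved come from one function of an auxiliary variable. Self-duality and factorization each become a sum of residues at four points, and every calculation is done by hand.

## 1. The theorem

### 1.1 The series and the integral

Write $(x;q)_m=\prod_{k=0}^{m-1}(1-xq^k)$. Each base $q$, with $|q|\ne0,1$, comes with a fixed logarithm, and $\log q^{-1}=-\log q$. Put $s_3=-q^{1/2}$ and $s_5=q^{1/2}$. The letters $\lambda,\lambda',\mu$ denote integers.

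For $|q|<1$ let
$$
E_l^{(m)}=\sum_{k\ge1}\frac{k^{l-1}q^{k(m+1)}}{1-q^k},\qquad
\mathcal E_1(q)=1-4E_1^{(0)},\qquad \mathcal E_2(q)=1-24E_2^{(0)},
$$
and set $\mathcal E_l(q^{-1})=-\mathcal E_l(q)$. Take $a=2$ for the sign $+$ and $a=1$ for the sign $-$. The twelve series of [AGL, §3.2] are
$$
\begin{aligned}
H^\pm_{\lambda,j}(q)&=(-1)^\lambda\sum_{m\ge0}\frac{q^{am^2+m+\lambda m}}{(q;q)_m^2(q;q)_{2m}}\,h_j &&(j=0,1,2),\\
H^\pm_{\lambda,4}(q)&=\sum_{m\ge0}\frac{q^{am^2+m+\lambda m}}{(-q;q)_m^2(q;q)_{2m}},\\
H^\pm_{\lambda,j}(q)&=\frac{q^{\pm1/8}s_j^\lambda}{(1+s_j)^2}\sum_{m\ge0}\frac{q^{(am+1)(m+1)+\lambda m}}{(-qs_j;q)_m^2(q;q)_{2m+1}} &&(j=3,5),
\end{aligned}
$$
where $h_0=1$ and
$$
h_1=2am+\lambda+1-2E_1^{(m)}-2E_1^{(2m)},\qquad
h_2=h_1^2-2E_2^{(m)}-4E_2^{(2m)}-\tfrac a6\mathcal E_2(q).
$$
Define functions on both sides of the unit circle by
$$
H_{\lambda,j}(q)=H^+_{\lambda,j}(q),\qquad H_{\lambda,j}(q^{-1})=(-1)^jH^-_{-\lambda,j}(q)\qquad(|q|<1). \tag{1}
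$$
Let $H_\lambda=(H_{\lambda,0},\dots,H_{\lambda,5})$, and let $W_\lambda$ be the matrix with rows $H_\lambda,\dots,H_{\lambda+5}$. Rows and columns are numbered from $0$.

For $\tau\in\mathbb C'=\mathbb C\setminus(-\infty,0]$, let $b=\sqrt\tau$ with $\operatorname{Re}b>0$, and put
$$
c=\tfrac i2(b+b^{-1}),\qquad q=e^{2\pi i\tau},\qquad p=\tilde q^{-1}=e^{2\pi i/\tau},\qquad \zeta=e^{\pi i/4}.
$$
With $\Phi_b$ denoting Faddeev's quantum dilogarithm, the descendant state integral is
$$
Z^{(\lambda,\lambda')}(\tau)=\int_{\Gamma_\theta}\Phi_b(y)^2\,\Phi_b(2y-c)\,e^{-\pi i(2y-c)^2+2\pi(\lambda b-\lambda'/b)y}\,dy .
$$
The contour $\Gamma_\theta$ runs from left to right along the two rays from $c/2$ with directions $\pi-\theta$ and $\theta$, where $0<\theta<\theta_0:=\pi/2-|\arg b|$.

### 1.2 Statement

Put
$$
D=\begin{pmatrix}0&0&\frac12\\0&1&0\\\frac12&0&0\end{pmatrix}\oplus\begin{pmatrix}1&0&0\\0&\frac14&0\\0&0&1\end{pmatrix},\qquad
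M(\tau)=\begin{pmatrix}0&0&-\frac\tau2\\0&-1&0\\-\frac1{2\tau}&0&0\end{pmatrix}\oplus\begin{pmatrix}0&-\frac i2&0\\-\frac i2&0&0\\0&0&i\end{pmatrix}.
$$

**Theorem** ([AGL, Theorems 1–4]). *Parts (A)–(C) hold for all $|q|\neq0,1$.*

**(A)** *Each sequence $y_\lambda=H_{\lambda,j}(q)$ satisfies*
$$
y_{\lambda+6}+2y_{\lambda+5}-(q+q^{\lambda+4})y_{\lambda+4}-2(q+1)y_{\lambda+3}-y_{\lambda+2}+2qy_{\lambda+1}+qy_\lambda=0 .
$$

**(B)** $\det W_\lambda(q)=32\,q^{\lambda+11/4}$.

**(C)** $W_\lambda(q)\,D\,W_{-\lambda-5}(q^{-1})^T=Q_\lambda(q)$, *where*
$$
Q_\lambda(q)=\begin{pmatrix}
-12&8&-4&2&0&0\\
8&-4&2&0&0&0\\
-4&2&0&0&0&2\\
2&0&0&0&2&-4\\
0&0&0&2&-4&8+2q^{\lambda+2}\\
0&0&2&-4&8+2q^{\lambda+3}&-12-4q^{\lambda+2}-4q^{\lambda+3}
\end{pmatrix}.
$$

**(D)** *The function $Z^{(\lambda,\lambda')}$ is holomorphic on $\mathbb C'$. For all $\tau\in\mathbb C\setminus\mathbb R$,*
$$
2\zeta\,q^{-\lambda/2}\tilde q^{-\lambda'/2}Z^{(\lambda,\lambda')}(\tau)=H_{-\lambda'}(p)\,M(\tau)\,H_\lambda(q)^T .
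$$

**(E)** *The following matrices extend holomorphically from $\mathbb C\setminus\mathbb R$ to $\mathbb C'$:*
$$
F=W_{-\lambda'-5}(p)\,M(\tau)\,W_\lambda(q)^T,\qquad
\Omega=\big(W_{\lambda'}(\tilde q)^T\big)^{-1}D^{-1}M(\tau)\,W_\lambda(q)^T .
$$

### 1.3 Comparison with the printed statements

*Signs.* In place of $(-1)^j$ in (1), [AGL] uses the signs $(1,-1,1,1,1,1)$. For $|q|>1$ their Wronskian is therefore $W_\lambda\Sigma$, where $\Sigma=\operatorname{diag}(1,1,1,-1,1,-1)$. The middle matrices in their Theorems 3, 4(a) and 4(b) are exactly $D\Sigma$, $\Sigma M$ and $D^{-1}M$.

Thus (A)–(C) are their Theorems 2 and 3 as printed. For $\operatorname{Im}\tau>0$, the matrices in (E) are those of their Theorem 4, and (D) is their Theorem 1 with $h_{\lambda',j}(\tau^{-1})$ read as $H^-_{\lambda',j}(\tilde q)$.

For $\operatorname{Im}\tau<0$, their convention requires changing the sign of the $(3,4)$ and $(4,3)$ entries of the middle matrices. Convention (1) makes one formula valid in both half-planes.

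*Contour.* The contour in [AGL] is horizontal, and we read its offset $ic/2$ as $c/2$. The horizontal integral diverges for fixed $\lambda'$ and large $|\lambda|$, so we tilt the ends. This does not change the value when the horizontal integral converges absolutely (§5.1).

*Scope.* Theorem 5 of [AGL] is a formal stationary phase calculation. It is logically independent of the theorem above and is not treated here.

### 1.4 Earlier proofs and what is new

The integral $Z^{(0,0)}$ appears in Garoufalidis–Kashaev [GK2]. Garoufalidis and Zagier [GZ] factorized it, using the decoupling of residues from [GK1]. The only proof of the full theorem that I know is that of [AGL], which runs as follows.

- Part (A) is proved by telescoping each series separately. Two of the twelve cases are written out.
- Parts (B) and (C) are first guessed. Following Garoufalidis–Wheeler [GW], companion matrix identities reduce them to a limit in $\lambda$. That limit is found from expansions of the series beyond leading order, through the determinant and inverses of symbolic 6×6 matrices. These calculations are not displayed.
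- Part (D) is referred to the calculation in [GZ, §A.6], and (E) follows from (C) and (D).

Recent work of Park [P] and of Garoufalidis–Radchenko–Wheeler [GRW] treats quantum modularity for other equations.

Our proof uses known ideas. The auxiliary variable is Frobenius's method, used in this setting in [GW]. Proving a duality by summing the residues of rational functions is due to Feng, Kuznetsov and Yang [FKY], who simplified work of Beukers and Jouhet [BJ]; see [KKK, KZ] for extensions. Those dualities are stated for non-resonant exponents, whereas our equation has a triple exponent. We use none of their theorems.

What is new is the proof, which works with one function $f_\lambda(x;q)$ throughout.

- One telescoping identity gives all twelve cases of (A).
- Part (B) becomes a Vandermonde determinant and needs only leading terms.
- The matrices $D$ and $Q_\lambda$ are derived as the two sides of a residue theorem. There is no guess, matrix identity, inversion or limit. The resulting formula (9) evaluates the pairing for every pair of indices.
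- The state integral becomes an integral around one parallelogram containing four poles. This gives (D) with a single Taylor expansion.

Beyond elementary complex analysis, we use only the transformation law of Dedekind's $\eta$ and the standard properties of $\Phi_b$ listed in §5.

## 2. One function, and the proof of (A)

For $|q|\ne0,1$ define
$$
f_\lambda(x;q)=\sum_{m\ge0}T_{\lambda,m}(x;q),\qquad
T_{\lambda,m}(x;q)=\frac{(xq^m)^\lambda}{\prod_{j=1}^m(1+xq^j)^2\prod_{j=1}^{2m}(1-x^{-2}q^{-j})}.
$$
Let $P(x)=(x+1)^3(x-1)(x^2-q)$ and $R(x;q)=x^4/P(x)$. Then
$$
T_{\lambda,m}=q^\lambda R(xq^m;q)\,T_{\lambda,m-1}. \tag{2}
$$
Since $R$ vanishes at both $0$ and $\infty$, the series converges for $|q|<1$ and for $|q|>1$. Convergence is absolute and locally uniform on $\mathbb C^*\setminus\{\pm q^{-k/2}:k\ge1\}$. This set contains the four roots of $P$.

Put
$$
N(t;q)=\exp\Big(\mathcal E_1(q)\,t-\frac{3+\mathcal E_2(q)}{24}\,t^2\Big),\qquad
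C_j(q)=\frac{q^{9/8}}{(1+s_j)^2(1-q)}\quad(j=3,5).
$$

**Lemma 1.** *On both sides of the unit circle,*
$$
N(t;q)\,f_\lambda(-e^t;q)=H_{\lambda,0}+H_{\lambda,1}\,t+H_{\lambda,2}\,\frac{t^2}2+O(t^3),
$$
$$
H_{\lambda,4}=f_\lambda(1;q),\qquad H_{\lambda,j}=C_j(q)f_\lambda(s_j;q)\quad(j=3,5).
$$

*Proof.* Let $|q|<1$. Clearing negative powers from the denominators gives
$$
f_{\pm\lambda}(x^{\pm1};q^{\pm1})=\sum_{m\ge0}\frac{x^{\lambda+2am}\,q^{am^2+m+\lambda m}}{(-qx;q)_m^2\,(qx^2;q)_{2m}}. \tag{3}
$$
Setting $x=s_3,1,s_5$ proves the cases $j=3,4,5$, because
$$
C_j(q^{\pm1})=\pm\frac{q^{1\pm1/8}}{(1+s_j)^2(1-q)}.
$$

For the remaining cases, expanding the logarithm of each factor gives
$$
\log\frac{(q^{m+1}e^t;q)_\infty}{(q^{m+1};q)_\infty}=-E_1^{(m)}t-E_2^{(m)}\frac{t^2}2+O(t^3). \tag{4}
$$
Put $x=-e^t$ in the $m$-th term of (3) and multiply by $N(\pm t;q^{\pm1})$. By (4) and $(z;q)_m=(z;q)_\infty/(zq^m;q)_\infty$, the first two derivatives of its logarithm at $t=0$ are
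$$
\lambda+2am+4E_1^{(0)}-2E_1^{(m)}-2E_1^{(2m)}+\mathcal E_1(q)=h_1,
$$
$$
6E_2^{(0)}-2E_2^{(m)}-4E_2^{(2m)}-\frac{3\pm\mathcal E_2(q)}{12}=h_2-h_1^2 .
$$
So the term equals its value at $t=0$ times $1+h_1t+h_2t^2/2+O(t^3)$. Sum over $m$, and for the lower sign replace $t$ by $-t$. ∎

**Proof of (A).** Let $S$ be the shift $\lambda\mapsto\lambda+1$. Expanding $P$ shows that the operator in (A) is $L=P(S)-q^{\lambda+4}S^4$. The shift $S$ multiplies $T_{\lambda,m}$ by $xq^m$, so (2) gives
$$
LT_{\lambda,m}=P(xq^m)T_{\lambda,m}-P(xq^{m+1})T_{\lambda,m+1}.
$$
Summing over $m$, we get $Lf_\lambda=P(x)x^\lambda$. This vanishes at $x=1,s_3,s_5$, and to third order at $x=-1$. Now apply Lemma 1. ∎

## 3. Proof of (B)

As in [AGL], part (A) gives $\det W_{\lambda+1}=q\det W_\lambda$. So $q^{-\lambda}\det W_\lambda$ is constant, and we may compute it as $q^\lambda\to0$. In this limit $x^{-\lambda}f_\lambda(x;q)\to1$ locally uniformly, since it is a power series in $q^\lambda$ with constant term $1$.

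In Lemma 1, divide the generating series of the first three columns by $N(t;q)e^{\lambda t}$. This is a unitriangular column operation. Then divide the six columns by
$$
(-1)^\lambda,\quad(-1)^\lambda,\quad(-1)^\lambda,\quad C_3s_3^\lambda,\quad1,\quad C_5s_5^\lambda ,
$$
whose product is $C_3C_5q^\lambda$. With $V(x)=(1,x,\dots,x^5)^T$ and $s=q^{1/2}$, the resulting columns tend to
$$
V(-1),\quad -V'(-1),\quad V''(-1)-V'(-1),\quad V(-s),\quad V(1),\quad V(s).
$$
Their determinant is $-2$ times the confluent Vandermonde determinant with a triple node at $-1$. It therefore equals
$$
-2\cdot\big[(1-s)\cdot2\cdot(1+s)\big]^3\cdot(1+s)(2s)(s-1)=32\,s\,(1-q)^4 .
$$
Multiplying by $C_3C_5=q^{9/4}(1-q)^{-4}$ gives $32q^{11/4}$. ∎

## 4. Proof of (C)

For $k\ge0$ consider the rational function
$$
r_k(z)=\frac{2}{\prod_{j=0}^k(1+zq^j)^2\prod_{j=0}^{2k}(1-z^{-2}q^{-j})}.
$$
We compute in two ways the sum of the residues of
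$$
\omega=f_\lambda(x;q)\,r_0(x)\,f_\mu(x;q^{-1})\,\frac{dx}x
$$
at the four points $x=-1,1,s_3,s_5$.

**Locally.** Write $H_j=H_{\lambda,j}(q)$ and $H_j^*=H_{\mu,j}(q^{-1})$. Since $N(t;q)N(t;q^{-1})=e^{-t^2/4}$, we have
$$
r_0(-e^t)=\frac1{4\sinh^2(t/2)\sinh t}=\frac{N(t;q)N(t;q^{-1})}{t^3}\big(1+O(t^4)\big).
$$
Also $r_0(x)\,dx/x$ has residue $1/4$ at $x=1$. Lemma 1 therefore gives
$$
\operatorname{Res}_{-1}\omega=\tfrac12H_0H_2^*+H_1H_1^*+\tfrac12H_2H_0^*,\qquad
\operatorname{Res}_{1}\omega=\tfrac14H_4H_4^*. \tag{5}
$$
At $x=s_j$ the pole comes from the factor $1-qx^{-2}$ in
$$
f_\mu(x;q^{-1})=x^\mu+\frac{f_\mu(x/q;q^{-1})}{(1+x/q)^2(1-qx^{-2})(1-q^2x^{-2})}.
$$
As $s_j/q=s_j^{-1}$, we obtain
$$
\operatorname{Res}_{s_j}\omega=\frac{f_\lambda(s_j;q)\,f_\mu(s_j^{-1};q^{-1})}{(1+s_j)^2(1-q^{-1})(1+s_j^{-1})^2(1-q)}=H_jH_j^*. \tag{6}
$$
By (5) and (6), the four residues add up to
$$
B(\lambda,\mu):=H_\lambda(q)\,D\,H_\mu(q^{-1})^T. \tag{7}
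$$

**Term by term.** The denominators of the three factors below join into two unbroken products:
$$
T_{\lambda,m}(x;q)\,r_0(x)\,T_{\mu,n}(x;q^{-1})=q^{k\lambda}z^{\lambda+\mu}r_k(z),\qquad k=m+n,\quad z=xq^{-n}. \tag{8}
$$
The double series converges absolutely and uniformly on small circles around the four points. We may therefore take residues termwise and group the terms by $k$.

Fix $k$. As $x$ runs over the four points and $n$ over $0,\dots,k$, the points $z=xq^{-n}$ are distinct. They include every pole $\pm q^{-j/2}$, $0\le j\le2k$, of $r_k$. Since $dx/x=dz/z$, the residue theorem on the Riemann sphere gives
$$
\boxed{\,B(\lambda,\mu)=\sum_{k\ge0}q^{k\lambda}\,(\mathrm{CT}_\infty-\mathrm{CT}_0)\big(z^{\lambda+\mu}r_k(z)\big)\,} \tag{9}
$$
where $\mathrm{CT}$ is the constant term of the Laurent expansion at the indicated point. The sum is finite, because $r_k$ vanishes to order $4k+2$ at $0$ and to order $2k+2$ at $\infty$.

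**Reading off the matrix.** Let $d=\lambda+\mu$. For $|d|\le5$, only the following expansions contribute:
$$
\begin{aligned}
r_0&=-2z^2+4z^3-8z^4+12z^5+\cdots&&(z\to0),\\
r_0&=2z^{-2}-4z^{-3}+8z^{-4}-12z^{-5}+\cdots&&(z\to\infty),\\
r_1&=2q^{-2}z^{-4}-4(q^{-2}+q^{-3})z^{-5}+\cdots&&(z\to\infty).
\end{aligned}
$$
The term $k=0$ of (9) is $0,0,2,-4,8,-12$ for $|d|=0,1,\dots,5$. The term $k=1$ adds $2q^{\lambda-2}$ when $d=4$, and $-4q^{\lambda-2}-4q^{\lambda-3}$ when $d=5$.

The $(j,l)$ entry of the left side of (C) is $B(\lambda+j,-\lambda-5+l)$, for which $d=j+l-5$. These values are exactly the entries of $Q_\lambda(q)$. ∎

## 5. Proof of (D)

Put $\gamma=(qp)^{1/24}$. Faddeev's function is the meromorphic continuation of
$$
\Phi_b(y)=\exp\int_{\mathbb R+i0}\frac{e^{-2iy\xi}}{4\sinh(b\xi)\sinh(\xi/b)}\frac{d\xi}\xi .
$$
We use these standard properties [Fa; AK, Appendix A].

- **(Φ1)** $\Phi_b=\Phi_{1/b}$ is holomorphic in $(b,y)$ away from the poles $y\in c+ib\,\mathbb Z_{\ge0}+ib^{-1}\mathbb Z_{\ge0}$.
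- **(Φ2)** $\Phi_b(y-ib^{\pm1}/2)=(1+e^{2\pi b^{\pm1}y})\,\Phi_b(y+ib^{\pm1}/2)$.
- **(Φ3)** $\Phi_b(y)\Phi_b(-y)=\gamma e^{\pi iy^2}$.
- **(Φ4)** For $\operatorname{Im}\tau>0$, $\ \Phi_b(y)=(e^{2\pi b(y+c)};q)_\infty\big/(e^{2\pi(y-c)/b};\tilde q)_\infty$.
- **(Φ5)** $\Phi_b(y)\to1$ as $y\to\infty$ in closed subsectors of $|\arg(-y)|<\theta_0$, locally uniformly in $b$.

For the uniformity in (Φ5), write $y=-re^{-i\alpha}$ and move the $\xi$-contour to $e^{i\alpha}(\mathbb R+i\delta)$ with $\delta>0$ small. There $|e^{-2iy\xi}|=e^{-2\delta r}$, and the remaining factor decays exponentially, locally uniformly in $(b,\alpha)$.

### 5.1 Convergence and holomorphy

Let $r=|y-c/2|$. Apply (Φ5) on the left ray of $\Gamma_\theta$, and (Φ3) followed by (Φ5) on the right ray. The integrand of $Z^{(\lambda,\lambda')}$ is then bounded by
$$
\exp\big(-2\pi r^2\sin2\theta+O(r+1)\big), \tag{10}
$$
locally uniformly in $(b,\theta)$. All its poles lie above $\Gamma_\theta$. Hence the integral is independent of $\theta$ and holomorphic on $\mathbb C'$.

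The same asymptotics show that, for large $|\operatorname{Re}y|$, the integrand decays exponentially along vertical segments going up from a horizontal contour to $\Gamma_\theta$. Cauchy's theorem then gives the claim about horizontal contours in §1.3.

Now let $\operatorname{Im}\tau>0$, so that $\theta_0<\pi/2$. We claim that (10) holds uniformly up to $\theta=\theta_0$. Suppose $y'=\epsilon c+w$ with $-\frac12\le\epsilon\le\frac12$ and $\operatorname{Re}(b^{\pm1}w)\le0$. The two arguments in (Φ4) for $\Phi_b(y')$ then have moduli at most $|q|^{1/4}$ and $|\tilde q|^{1/4}$. So $\Phi_b(y')^{\pm1}$ is bounded.

This applies to $y'=y$ and $y'=2y-c$ on the left ray, and to their negatives on the right ray, which proves the claim. We may therefore integrate over $\Gamma_{\theta_0}$, whose rays have directions $ib$ and $i/b$.

### 5.2 Folding the contour

Substitute $y=u+c$, and write
$$
\phi(u)=\Phi_b(u+c),\qquad X=-e^{2\pi bu},\qquad Y=-e^{2\pi u/b},
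$$
$$
G(u)=e^{-\pi i(2u+c)^2}=i\gamma^3XYe^{-4\pi iu^2},\qquad I(u)=\phi(u)^2\phi(2u)G(u).
$$
We have $e^{2\pi by}=q^{1/2}X$ and $e^{2\pi y/b}=p^{1/2}Y$. With $\mu=-\lambda'$, the left side of (D) is therefore
$$
J_{\lambda,\mu}(\tau)=2\zeta\int_{\Gamma_\theta-c}I(u)X^\lambda Y^\mu\,du .
$$
Since $J_{\lambda,\mu}(\tau)=J_{\mu,\lambda}(1/\tau)$ and $M(1/\tau)^T=M(\tau)$, it suffices to treat $\operatorname{Im}\tau>0$.

The shift $u\mapsto u+ib$ sends $(X,Y)$ to $(qX,Y)$, and $u\mapsto u+i/b$ sends it to $(X,pY)$. By (Φ2),
$$
\phi(u+ib)=\frac{\phi(u)}{1+qX},\qquad\phi(u+i/b)=\frac{\phi(u)}{1+pY}. \tag{11}
$$
Hence
$$
\frac{I(u+ib)}{I(u)}=\frac{q^3X^4}{(1+qX)^2(1-qX^2)(1-q^2X^2)}=R(qX;q),
$$
and likewise $I(u+i/b)/I(u)=R(pY;p)$. By (2), the value of the integrand $IX^\lambda Y^\mu$ at $u+mib+ni/b$ is
$$
I(u)\,T_{\lambda,m}(X;q)\,T_{\mu,n}(Y;p). \tag{12}
$$

Let $\Pi=\{\alpha\,ib+\beta\,i/b:-\frac14\le\alpha,\beta\le\frac34\}$. Its translates by $mib+ni/b$, with $m,n\ge0$, tile the cone whose positively oriented boundary is $\Gamma_{\theta_0}-c$.

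On $\Pi$ we have $|X|=|q|^\alpha$ and $|Y|=|p|^\beta$, so $f_\lambda(X;q)$ and $f_\mu(Y;p)$ are holomorphic there. The only poles of $I$ in $\Pi$ are the four interior points $0$, $ib/2$, $i/(2b)$ and $c$.

Integrate (12) around $\partial\Pi$ and sum over $m,n\ge0$. The sum of all the edge integrals converges absolutely, and the interior edges of the tiling cancel. Therefore
$$
\boxed{\,J_{\lambda,\mu}(\tau)=4\pi i\zeta\sum_{u\in\{0,\ ib/2,\ i/(2b),\ c\}}\operatorname{Res}_u\ I(u)\,f_\lambda(X;q)\,f_\mu(Y;p)\,du\,} \tag{13}
$$

### 5.3 The triple pole

The law $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and its logarithmic derivative read
$$
b\,\frac{(q;q)_\infty}{(\tilde q;\tilde q)_\infty}=\frac\zeta\gamma,\qquad
\tau\,\mathcal E_2(q)+\tau^{-1}\mathcal E_2(p)=\frac{6i}\pi. \tag{14}
$$
Put $v=2\pi u$. By (Φ4),
$$
\phi(u)=\frac{(qe^{bv};q)_\infty}{(1-e^{v/b})\,(\tilde qe^{v/b};\tilde q)_\infty}.
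$$
Apply (4) with $m=0$, the first identity in (14), and $1-e^t=-te^{t/2+t^2/24+O(t^4)}$. This gives
$$
\phi(u)=-\frac{\zeta}{\gamma v}\exp\big(\ell(bv;q)+\ell(v/b;p)+O(v^3)\big), \tag{15}
$$
where
$$
\ell(t;q)=\frac{\mathcal E_1(q)-1}4\,t+\frac{\mathcal E_2(q)-1}{48}\,t^2 .
$$
Observe that
$$
2\ell(t;q)+\ell(2t;q)+t=\log N(t;q)+\tfrac16\mathcal E_2(q)t^2 .
$$
When we form $I(u)$, the two extra $\mathcal E_2$ terms add up to $iv^2/\pi=4\pi iu^2$, by (14). They cancel the Gaussian in $G$, leaving
$$
4\pi i\zeta\,I(u)\,du=-N(bv;q)\,N(v/b;p)\,\big(1+O(v^3)\big)\frac{dv}{v^3}.
$$
Write $H_j=H_{\lambda,j}(q)$ and $\widehat H_j=H_{\mu,j}(p)$. By Lemma 1, the point $u=0$ contributes to (13)
$$
-\frac1{2\tau}H_0\widehat H_2-H_1\widehat H_1-\frac\tau2H_2\widehat H_0. \tag{16}
$$

### 5.4 The simple poles

These poles come from $\phi(2u)$. By (15), the residue of $4\pi i\zeta\,\phi(2u)\,du$ at $0$ is $1/\gamma$. From (Φ3), and (Φ2) at $y=0$, we get
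$$
\phi(-c)^2=\Phi_b(0)^2=\gamma,\qquad \phi(-ib/2)^2=\Phi_b\big(\tfrac i{2b}\big)^2=\tfrac12\gamma p^{-1/8}.
$$
Shifting these three quantities by (11) gives the following table.

| | $u=ib/2$ | $u=c$ |
|---|---|---|
| $(X,Y)$ | $(-q^{1/2},\,1)$ | $(q^{1/2},\,p^{1/2})$ |
| $\phi(u)^2$ | $\dfrac{\gamma p^{-1/8}}{2(1-q^{1/2})^2}$ | $\dfrac{\gamma}{(1+q^{1/2})^2(1+p^{1/2})^2}$ |
| $4\pi i\zeta\operatorname{Res}\phi(2u)\,du$ | $\dfrac1{\gamma(1-q)}$ | $\dfrac1{\gamma(1-q)(1-p)}$ |
| $G(u)$ | $-i\gamma^3q$ | $i\gamma^3qp$ |
| product of the last three rows | $-\frac i2C_3(q)$ | $iC_5(q)C_5(p)$ |

The point $i/(2b)$ is treated like $ib/2$, with $q$ and $p$ exchanged. By Lemma 1, the three simple poles contribute to (13)
$$
-\tfrac i2H_3\widehat H_4-\tfrac i2H_4\widehat H_3+iH_5\widehat H_5. \tag{17}
$$
The sum of (16) and (17) is $H_\mu(p)M(\tau)H_\lambda(q)^T$. ∎

## 6. Proof of (E)

By (D), the $(j,l)$ entry of $F$ is the normalized state integral $J_{\lambda+l,\,-\lambda'-5+j}(\tau)$, which is holomorphic on $\mathbb C'$. Transposing (C) at the base $\tilde q$ gives
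$$
\Omega=\big(Q_{\lambda'}(\tilde q)^T\big)^{-1}F .
$$
The entries of $Q_{\lambda'}(\tilde q)$ are Laurent polynomials in $\tilde q$. By (B), (C) and $\det D=-1/16$, its determinant is $-64\,\tilde q^{\,2\lambda'+5}$, which never vanishes. Hence its inverse is holomorphic on $\mathbb C'$, and so is $\Omega$. ∎
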